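\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate,booktabs}
\usepackage[section]{placeins}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\USp}{\mathrm{USp}}
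\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\cyc}[1]{\mathrm{C}_{#1}}
\newcommand{\dih}[1]{\mathrm{D}_{#1}}
\newcommand{\alt}[1]{\mathrm{A}_{#1}}
\newcommand{\sym}[1]{\mathrm{S}_{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rr}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Counting the Sato--Tate groups of twists of\\ the Fermat and Klein quartics by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fit\'e, Lorenzo Garc\'ia and Sutherland showed, with the aid of a computer, that twists of the Fermat and Klein quartics have $54$ and $23$ Sato--Tate groups, $60$ altogether, and they counted the associated coefficient measures. We give a short proof of their theorem that needs no computer, no moment sequences, and no equations for twists. The measures record how many components of each of eleven types the group has, and the groups are enumerated with Sylow theory and pairs of quaternions.
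\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

Let $A$ be an abelian threefold over a number field. Its Sato--Tate group $\ST(A)$, which Serre \cite{Ser12} defines from the Galois action on a Tate module, is a compact subgroup of $\USp(6)$ that is expected to govern the normalized Euler factors of $A$. Two such groups count as the same when they are conjugate in $\GL_6(\C)$. For $\gamma\in\ST(A)$ write
\[
\det(1-\gamma T)=1+a_1T+a_2T^2+a_3T^3+a_2T^4+a_1T^5+T^6.
\]
The \emph{joint coefficient measure} is the law of $(a_1,a_2,a_3)$ under the Haar measure. The \emph{independent coefficient measure} is the triple formed by the separate laws of $a_1$, $a_2$ and $a_3$. The group determines the former, which in turn determines the latter.
\smallskip

\textbf{Main result.}
Consider the Fermat and Klein quartics
\[
C^0_1\colon x^4+y^4+z^4=0,\qquad C^0_7\colon x^3y+y^3z+z^3x=0.
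\]
As in \cite{FLS18}, a \emph{twist} of $C^0_d$ is a curve $C$ over any number field that becomes isomorphic to $C^0_d$ over~$\Qbar$, and $\ST(C)$ stands for $\ST(\Jac(C))$. We give a new proof of the following theorem of Fit\'e, Lorenzo Garc\'ia and Sutherland \cite[Thm.~1]{FLS18}.

\begin{maintheorem}\label{theorem: main}
The numbers of Sato--Tate groups, of joint coefficient measures, and of independent coefficient measures are, in this order:
\begin{enumerate}[{\rm (i)}]
\item $54$, $54$ and $48$ for the twists of the Fermat quartic;
\item $23$, $23$ and $22$ for the twists of the Klein quartic;
\item $60$, $60$ and $54$ for the twists of the two curves taken together.
\end{enumerate}
\end{maintheorem}

The proof in \cite{FLS18} writes the Jacobians, up to isogeny, as cubes of CM elliptic curves and derives moment formulas from the equidistribution of Frobenius elements. It then lists the $83+23$ conjugacy classes of subgroups of two finite groups, sorts them and evaluates their moments in Magma, and realizes them by explicit twists. The later classification of all $410$ Sato--Tate groups of abelian threefolds \cite{FKS} includes these $60$ groups. It is much longer, rests on the classification of finite subgroups of $\PGL_3(\C)$, and also compares distributions by machine.

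The proof below uses no result of either paper. Its only input on Sato--Tate groups is their general description in terms of endomorphisms \cite{BK15}, which \cite{FLS18} also uses. The other inputs are classical: the automorphism groups of the two curves, the maximal subgroups of $\PSL_2(\F_7)$ and $\PGL_2(\F_7)$, Galois descent, and Hilbert's realization of alternating groups over $\Q$. We do not recover the equations and small fields of definition that \cite{FLS18} provides in addition to Theorem~\ref{theorem: main}.
\smallskip

\textbf{Overview of the paper.}
In \S\ref{section: measures} we sort the components of the relevant compact groups into eleven types. Proposition~\ref{proposition: census} says that the joint measure is equivalent to the number of components of each type, and that the independent measure is equivalent to the same data with two types merged. This accounts for every coincidence of measures in Theorem~\ref{theorem: main}. Such counts appear in genus~$2$ in \cite{FS14}, and in \cite[\S3.2]{FLS18}, where they are related to moments by linear systems. Here they are read off from supports and atoms.

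In \S\ref{section: twists} we show that the Sato--Tate groups of twists come exactly from the subgroups of a finite group $\Gamma$. This reduction is the framework of \cite{FS14} and \cite{FLS18}. We obtain it quickly because the automorphisms of each curve span the endomorphism algebra of its Jacobian. All subgroups are then realized at once, by combining two known devices: twisting by a prescribed Galois homomorphism \cite{Lor17,ACLLM}, and extending the base field \cite{FKRS12,FKS}.

The groups are counted in \S\ref{section: Fermat} and \S\ref{section: Klein}. The Fermat groups fall into five families, giving
\[
54=15+2+21+10+6,\qquad 48=15+2+16+10+5.
\]
The last three families are reduced to linear algebra over $\F_2$ by Goursat's method of pairs of quaternions \cite{Gou89,CS03}; quaternions are also used for reducible subgroups of $\SU(3)$ in \cite[\S5]{FKS}. The table in \S\ref{section: tables} matches the resulting list with that of \cite{FLS18}.
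\smallskip

\textbf{Notation.}
Number fields lie in $\Qbar\subseteq\C$, and $\Gal_k\coloneqq\Gal(\Qbar/k)$. The symbols $\cyc n$, $\dih n$, $\alt n$, $\sym n$ denote the cyclic, dihedral, alternating and symmetric groups, with $|\dih n|=2n$. We put $\zeta\coloneqq e^{\pi i/4}$.

\section{Distribution results for finite extensions of the circle}\label{section: measures}

Let $c$ be complex conjugation on $\C^3$. Then $\Un(3)\rtimes\langle c\rangle$ is the group of linear and antilinear isometries of $\C^3$. Its quotient $\cP$ by the scalars $\Un(1)$ acts faithfully on $\mathbb P^2(\C)$. Define $\USp(6)$ using the block matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $J^2=-1$ and $J\diag(u,\bar u)J^{-1}=\diag(\bar u,u)$, the matrices $\diag(u,\bar u)J^e$ with $u\in\Un(3)$ and $e\in\{0,1\}$ form a subgroup $N$ of $\USp(6)$, and
\[
\varpi\colon N\to\cP,\qquad \diag(u,\bar u)J^e\mapsto uc^e
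\]
is a surjective homomorphism with kernel $\Un(1)$.

\begin{definition}
A finite subgroup $H$ of $\SU(3)\rtimes\langle c\rangle$ is \emph{admissible} if the trace of every element of $H_0\coloneqq H\cap\SU(3)$ occurs in the following list, which also defines the \emph{type} of the element:
\begin{equation}\label{equation: types}
\begin{array}{l|ccccccc}
\text{trace}&3&-1&0&1&-1\pm2i&(-1\pm\sqrt{-7})/2&\pm i\\\hline
\text{type}&1&2&3&4&4^*&7&8
\end{array}
\end{equation}
An admissible group contains no nontrivial scalar. We may therefore view it as a subgroup of $\cP$, and we set $\ST(H)\coloneqq\varpi^{-1}(H)$.
\end{definition}

An element $u\in\SU(3)$ of trace $t$ satisfies $\det(1-uT)=1-tT+\bar tT^2-T^3$, so its trace determines its eigenvalues. In each case the type is the order of $u$, and the star marks the elements of order $4$ with a repeated eigenvalue. If $h=uc$ lies in $H\setminus H_0$, then $h^2=u\bar u$ has real trace, so $h$ has order $2$, $4$, $6$ or~$8$. We say that $h$ has type $\bar2$, $\bar4$, $\bar6$ or $\bar8$ accordingly. Types are invariant under conjugation in $\cP$.

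\begin{definition}
Let $n_\theta$ be the number of elements of type $\theta$ in an admissible group $H$. The \emph{census} of $H$ is the list of these eleven numbers. The \emph{coarse census} is the same list with $n_2$ and $n_4$ replaced by their sum.
\end{definition}

\begin{proposition}\label{proposition: census}
Let $H$ and $H'$ be admissible. Then $\ST(H)$ and $\ST(H')$ have the same joint (resp.\ independent) coefficient measure if and only if $H$ and $H'$ have the same census (resp.\ coarse census).
\end{proposition}

\begin{proof}
The component of $\ST(H)$ above $u\in H_0$ consists of the matrices $\diag(zu,\bar z\bar u)$, with $z$ uniformly distributed on the unit circle. Put $t=\Tr u$. Multiplying $1-tzT+\bar tz^2T^2-z^3T^3$ by its conjugate gives
\begin{equation}\label{equation: linear}
a_1=-2\Rr(tz),\qquad a_2=|t|^2+2\Rr(\bar tz^2),\qquad a_3=-2\Rr(z^3+\bar t^{\,2}z).
\end{equation}
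Every $\gamma$ above $h=uc\in H\setminus H_0$ satisfies $\det(1-\gamma T)=\det(1+u\bar uT^2)$. On this component, therefore,
\begin{equation}\label{equation: antilinear}
a_1=a_3=0,\qquad a_2=\Tr(h^2)=3,\,-1,\,0,\,1\quad\text{for types }\bar2,\,\bar4,\,\bar6,\,\bar8.
\end{equation}
Conjugating both $t$ and $z$ does not change \eqref{equation: linear}, so the law of $(a_1,a_2,a_3)$ on a component depends only on its type. The joint measure is the mixture of these laws with weights $p_\theta\coloneqq n_\theta/|H|$. In \eqref{equation: linear} the separate laws of $a_1$ and $a_2$ depend only on $|t|$, and that of $a_3$ only on $t^2$, so they agree for types $2$ and~$4$. This proves both ``if'' statements.

Conversely, suppose the independent measure is given. As $p_1=1/|H|$, it is enough to recover weights.
\begin{enumerate}[(1)]
\item On a component \eqref{equation: linear} the law of $a_1$ has support $[-2|t|,2|t|]$, where $|t|^2\in\{9,5,2,1,0\}$. On the other components $a_1=0$. Working inward from the longest interval, we obtain $p_1$, $p_{4^*}$, $p_7$ and $p_2+p_4+p_8$.
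\item The law of a nonconstant trigonometric polynomial has no atoms. So the atom of $a_3$ at $0$ is the total weight of the barred types, and we obtain $p_3$ by subtraction from $1$.
\item The atoms of $a_2$ at $3,-1,0,1$ are $p_{\bar2}$, $p_{\bar4}$, $p_{\bar6}+p_3$, $p_{\bar8}$. This gives each barred weight.
\item Removing the known terms from the law of $a_3$ leaves $(p_2+p_4)\lambda_++p_8\lambda_-$, where $\lambda_\pm$ is the law of $-2\Rr(z^3\pm z)$. The point $4$ lies in the support of $\lambda_+$ but not of $\lambda_-$, so we obtain $p_2+p_4$ and $p_8$.
\end{enumerate}
This recovers the coarse census. The joint measure also gives the mean of $a_1a_3$. On a component \eqref{equation: linear} this mean is $2\Rr(t^3)$, which is $-2$ for type $2$ and $2$ for type $4$. All other contributions being known, we obtain $p_4-p_2$, and hence the census.
\end{proof}

Admissible groups that are conjugate in $\cP$ have preimages that are conjugate in $N$. The following test for conjugacy is a variant of the one in \cite[\S3.3]{FLS18}.

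\begin{lemma}\label{lemma: rigidity}
Let $H$ and $H'$ be admissible groups with no elements of type $4^*$, $7$ or $8$. If there is an isomorphism $\psi\colon H\to H'$ with $\psi(H_0)=H'_0$, then $H$ and $H'$ are conjugate under $\Un(3)$.
\end{lemma}

\begin{proof}
By \eqref{equation: types}, the hypothesis forces $\psi$ to preserve traces on $H_0$. Form $\langle i\rangle\rtimes H$, with $H\setminus H_0$ inverting~$i$. This group acts on the real vector space $\C^3$ in two ways, by $i^mh$ and by $i^m\psi(h)$. In both, the character is $2\Rr(i^m\Tr h)$ for $h\in H_0$, and is $0$ otherwise because an antilinear map has real trace $0$. So there is an invertible real-linear intertwiner $v$. It commutes with $i$, hence is complex-linear. Both actions are isometric, so $v^*v$ commutes with $H$, and $v(v^*v)^{-1/2}$ is a unitary intertwiner.
\end{proof}

\section{The Fermat and Klein quartics}

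Let $C^0=C^0_d$ with $d=1$ or $7$. We use the classical fact that $\Aut(C^0_\Qbar)$ is the isomorphic image of an irreducible group $G=G_d\subseteq\SU(3)$ that preserves the quartic form; see \cite[\S6.5]{Dol12} and \cite[\S\S1--2]{Elk99}. These groups are as follows.
\begin{itemize}
\item The group $G_1$, of order $96$, consists of the monomial matrices of determinant $1$ whose nonzero entries are powers of $i$. Up to permutation, its diagonal elements are
\begin{equation}\label{equation: diagonal}
\diag(1,i^m,i^{-m})\qquad\text{and}\qquad\diag(i,i,-1)^{\pm1}.
\end{equation}
Its other elements have at most one nonzero diagonal entry, hence trace $0$, $\pm1$ or $\pm i$.
\item The group $G_7$ is isomorphic to $\PSL_2(\F_7)$. Its elements have order $1,2,3,4,7$, with respective traces $3,-1,0,1,(-1\pm\sqrt{-7})/2$.
\end{itemize}
No nontrivial scalar in $\SL_3(\C)$ preserves a quartic form, so $G$ is the full stabilizer of the form in $\SL_3(\C)$. It is thus stable under $\Gal_\Q$, and
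\[
\Gamma=\Gamma_d\coloneqq G\rtimes\langle c\rangle
\]
is an admissible group. The center of $G$ is trivial by Schur's lemma, and $c$ acts on $G$ by an outer automorphism because some traces are not real. Hence conjugation embeds $\Gamma$ in $\Aut(G)$. For $d=7$, comparing orders gives $\Gamma=\Aut(G)\simeq\PGL_2(\F_7)$.

\subsection{Twists}\label{section: twists}

We rely on the following theorem of Banaszak and Kedlaya \cite{BK15}, as stated in \cite[Thm.~2.16]{FKRS12}. If $A/k$ is a polarized abelian variety of dimension at most $3$, then $\ST(A)$ is a maximal compact subgroup of
\begin{equation}\label{equation: Lefschetz}
\bigcup_{\sigma\in\Gal_k}\bigl\{\gamma\in\Sp(H_1(A(\C),\C)):\gamma^{-1}\alpha\gamma={}^\sigma\alpha\text{ for all }\alpha\in\End(A_\Qbar)\otimes\Q\bigr\}.
\end{equation}

\begin{theorem}\label{theorem: twists}
The Sato--Tate groups of the twists of $C^0$ are exactly the groups $\ST(H)$ with $H$ a subgroup of $\Gamma$.
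\end{theorem}

\begin{proof}
Let $\rho_0\colon\Gal_\Q\to\Aut(G)$ be the Galois action on the automorphisms of $C^0$. It sends complex conjugation to $c$. Its image lies in $\Gamma$, since $G_1$ has entries in $\Q(i)$ and $\Gamma_7=\Aut(G_7)$. Let $C/k$ be a twist, and use an isomorphism $\phi\colon C_\Qbar\to C^0_\Qbar$ to identify $\Aut(C_\Qbar)$ with $G$. The Galois action on $\Aut(C_\Qbar)$ then becomes
\begin{equation}\label{equation: cocycle}
\rho(\sigma)=\xi(\sigma)\rho_0(\sigma),\qquad\text{where }\xi(\sigma)\coloneqq\phi\circ({}^\sigma\phi)^{-1}\in G.
\end{equation}
Thus $H\coloneqq\rho(\Gal_k)$ is a subgroup of $\Gamma$. We claim that $\ST(C)=\ST(H)$.

The Hodge decomposition splits $H_1(C(\C),\C)$ into two isotropic subspaces $W$ and $W'$, in duality under the intersection form, where $W$ is dual to the space of regular differentials. The residue map identifies regular differentials with linear forms in $x,y,z$. It is $G$-equivariant because $G$ preserves both the quartic form and the volume form. In a suitable symplectic basis, each $g\in G$ therefore acts as $\diag(g,\bar g)$. The representations $W$ and $W'$ are irreducible and not isomorphic, so $G$ spans $\End(W)\times\End(W')$ over~$\C$. Every endomorphism of the Jacobian preserves $W$ and $W'$. It follows that $G$ spans $\End(\Jac(C)_\Qbar)\otimes\Q$ over~$\Q$.

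Consequently \eqref{equation: Lefschetz} is the group of $\gamma\in\Sp_6(\C)$ that normalize $G$ and induce on it an element of $H$. Each $h\in H$ is induced by the elements of $\varpi^{-1}(h)$, and by Schur's lemma the centralizer of $G$ in $\Sp_6(\C)$ is $\{\diag(z,z^{-1}):z\in\C^\times\}$. So \eqref{equation: Lefschetz} equals $\R_{>0}\rtimes\ST(H)$, in which $\ST(H)$ is maximal compact. This proves the claim.

Now let $H\subseteq\Gamma$ be arbitrary, and embed it in $\alt n$ for some $n\ge5$. By a theorem of Hilbert \cite[\S4.5]{Ser92} there is a continuous surjection $\eta\colon\Gal_\Q\to\alt n$. Since $\alt n$ has no quotient of order $2$, the map
\[
(\eta,\ \rho_0\bmod G)\colon\Gal_\Q\to\alt n\times\Gamma/G
\]
is surjective. Let $k$ be the fixed field of the preimage of $\{(h,hG):h\in H\}$. Then $\eta$ maps $\Gal_k$ onto $H$, and $\xi(\sigma)\coloneqq\eta(\sigma)\rho_0(\sigma)^{-1}$ is a continuous $1$-cocycle on $\Gal_k$ with values in $G$. By Galois descent it is the cocycle of a twist over $k$. For this twist \eqref{equation: cocycle} gives $\rho=\eta|_{\Gal_k}$, whose image is $H$.
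\end{proof}

From here on, conjugacy means conjugacy in $\cP$.

\subsection{Sato--Tate groups of Fermat twists}\label{section: Fermat}

This subsection proves the following.

\begin{proposition}\label{proposition: Fermat}
The subgroups of $\Gamma_1$ fall into $54$ conjugacy classes. These have $54$ censuses and $48$ coarse censuses.
\end{proposition}

Let $\Delta\simeq(\Z/4\Z)^2$ be the diagonal subgroup of $G_1$. Embed $\sym3$ in $G_1$ as the permutation matrices multiplied by their signs, let $w$ be a $3$-cycle, and let $s$ exchange $x$ and $y$. Then
\[
\Gamma_1=\Delta\rtimes\Sigma,\qquad\Sigma\coloneqq\sym3\times\langle c\rangle,
\]
and $c$ inverts $\Delta$. For a subgroup $H$ of $\Gamma_1$ we put $B\coloneqq H\cap\Delta$.

\subsubsection{\textbf{Sylow subgroups}}

\begin{lemma}\label{lemma: three}
Every subgroup of $\Gamma_1$ of order divisible by $3$ is conjugate to one of $15$ such subgroups, whose coarse censuses are distinct.
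\end{lemma}

\begin{proof}
We may assume that $w\in H$. The only element of $\Delta$ commuting with $w$ is $1$, so the normalizer of $\langle w\rangle$ in $\Gamma_1$ is $\Sigma$. The Frattini argument, applied to the normal subgroup $H\cap\Delta\langle w\rangle=B\langle w\rangle$ of $H$, gives $H=B\rtimes P$ with $\langle w\rangle\subseteq P\subseteq\Sigma$. Thus $P$ is one of
\[
\langle w\rangle,\qquad\sym3,\qquad\langle w,c\rangle,\qquad\langle w,sc\rangle,\qquad\Sigma.
\]
As $\langle w\rangle$ acts freely on $B\setminus\{1\}$, we have $|B|\equiv1\pmod 3$ and $B\not\simeq\cyc4$. Hence $B$ is $1$, $\Delta[2]$ or $\Delta$. These are normal in $\Gamma_1$, so all $15$ combinations are groups.

The order of $H_0$ is $3|B|$ or $6|B|$, and it determines $B$ and $P\cap\sym3$. Together with $|H|$, this leaves only $P=\langle w,c\rangle$ and $P=\langle w,sc\rangle$ to be separated. In the first case $wc$ has type $\bar6$. In the second, every antilinear element has its square in $B$, so $n_{\bar6}=0$.
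\end{proof}

The remaining subgroups are $2$-groups. Let $S\coloneqq\Delta\rtimes\langle s,c\rangle$, a Sylow $2$-subgroup of $\Gamma_1$, and let $\varepsilon\coloneqq\diag(-1,-1,1)$. Call $H$ \emph{standard} if $\varepsilon\in H\subseteq S$ and $B$ is normal in $S$.

\begin{lemma}\label{lemma: standard}
Every $2$-subgroup of $\Gamma_1$ is conjugate to $1$, to $\langle c\rangle$, or to a standard subgroup.
\end{lemma}

\begin{proof}
Assume $H\subseteq S$. Every subgroup of $\Delta$ is stable under $c$, so $B$ is normal in $S$ once it is stable under $s$. This is automatic if $H\not\subseteq\Delta\langle c\rangle$, for then some element of $H$ acts on $\Delta$ as $s$ or $sc$. Suppose that $H\subseteq\Delta\langle c\rangle$. The group $B$ is $\Delta$, or has the form $\langle b\rangle$ or $\langle b\rangle\Delta[2]$. By \eqref{equation: diagonal} some transposition fixes or inverts $b$. After a permutation of the coordinates, $B$ is therefore stable under $s$ in this case too.

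If $B\ne1$, then $B$ contains an involution central in $S$, which can only be $\varepsilon$. If $B=1$, then $H$ embeds in $S/\Delta\simeq\langle s,c\rangle$, so it is elementary abelian with $|H_0|\le2$. By Lemma~\ref{lemma: rigidity} it is conjugate to $1$, $\langle c\rangle$, $\langle\varepsilon\rangle$ or $\langle\varepsilon,c\rangle$. The last two are standard.
\end{proof}

\subsubsection{\textbf{Pairs of quaternions}}

Identify the point $(x:y:1)$ with the quaternion $q=x+jy$, complex scalars acting on the right. For a unit quaternion $l$ and $r\in\Un(1)\cup\Un(1)j$, the map
\[
[l,r]\colon q\mapsto lqr^{-1}
\]
is an isometry of $\C^2$, linear if $r\in\Un(1)$ and antilinear otherwise. It therefore defines an element of $\cP$. The homomorphism $(l,r)\mapsto[l,r]$ has kernel $\{\pm(1,1)\}$, and $\varepsilon=[-1,1]$. Modulo $\varepsilon$, the maps $[l,r]$ thus form the group $\SO(3)\times\mathrm O(2)$ of pairs $(l,r)$ in which each entry is taken up to sign. For a group $H$ of such maps that contains $\varepsilon$, write $\bar H\coloneqq H/\langle\varepsilon\rangle$. Conjugating $\bar H$ in $\SO(3)\times\mathrm O(2)$ conjugates $H$ in $\cP$.

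The maps $[i,1]$, $[\zeta,\zeta]$, $[j,1]$, $[j,j]$ send $(x,y)$ to
\[
(ix,-iy),\qquad(x,-iy),\qquad(-y,x),\qquad(\bar x,\bar y),
\]
respectively. The first two generate $\Delta$, and all four generate $S$. Working up to sign, put
\[
V\coloneqq\{1,i,j,ij\},\qquad D\coloneqq\langle\zeta,j\rangle\simeq\dih4,\qquad f\coloneqq\zeta j,\qquad Z\coloneqq\langle i\rangle\times\langle i\rangle.
\]
Then $\bar S=\langle V\times V,(\zeta,\zeta)\rangle$ has index $2$ in $D\times D$, and $\bar S/Z\simeq\F_2^3$. The complement of $V\times V$ in $\bar S$ is the union of the four cosets
\[
X_0=(f,f)Z,\qquad X_1=(\zeta,f)Z,\qquad X_2=(f,\zeta)Z,\qquad X_3=(\zeta,\zeta)Z.
\]
Each of them is a conjugacy class of $D\times D$. Their elements have squares $(1,1)$, $(i,1)$, $(1,i)$, $(i,i)$, respectively, and $\bar\Delta=Z\cup X_3$.

\begin{lemma}\label{lemma: lifts}
The two elements of $S$ above an element $(l,r)$ of $V\times V$, or above an element of $X_m$, have the following types:
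\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&r=1&r=i&r=j,\,ij\\\hline
l=1&1,\,2&4^*,\,4^*&\bar4,\,\bar4\\
l\ne1&4,\,4&2,\,2&\bar2,\,\bar2
\end{array}
\qquad\qquad
\begin{array}{cccc}
X_0&X_1&X_2&X_3\\\hline
\bar2,\,\bar2&\bar8,\,\bar8&8,\,8&4,\,4^*
\end{array}
\]
\end{lemma}

\begin{proof}
Suppose that $r=e^{i\beta}$ and that $l$ is conjugate to $e^{i\alpha}$. The two lifts are represented by matrices having the eigenvalue $1$ and the pair of eigenvalues $\pm(e^{i(\alpha-\beta)},e^{-i(\alpha+\beta)})$. This pair is $\pm(1,1)$ and $\pm(i,-i)$ in the column $r=1$, and $\pm(i,i)$ and $\pm(1,-1)$ in the column $r=i$. It is $\pm(\zeta,-\zeta)$ for $(f,\zeta)$, and $\pm(1,-i)$ for $(\zeta,\zeta)$. This gives the unbarred entries. If $r\in\Un(1)j$, then $r^2=-1$ and both lifts have square $[-l^2,1]$. This square has order $2$, $1$, $4$ when $l$ has order $1$, $2$, $4$ in $D$, respectively.
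\end{proof}

\subsubsection{\textbf{The standard subgroups}}

\begin{lemma}\label{lemma: elementary}
Every standard $H$ with $\bar H$ elementary abelian is conjugate to one of $21$ groups with $\bar H\subseteq V\times V$. These have $21$ censuses and $16$ coarse censuses.
\end{lemma}

\begin{proof}
Each projection of $\bar H$ lies in $V$ or in $\langle i,f\rangle$, and these two groups are conjugate by $e^{\pi i/8}$. So we may assume that $\bar H\subseteq V\times V$, and we classify all such groups. Let $L$ and $R$ be the two projections of $\bar H$, and let $R_0\coloneqq\{r:(1,r)\in\bar H\}$. Then
\[
\bar H=\{(l,r)\in L\times R:\varphi(l)=rR_0\}
\]
for a surjection $\varphi\colon L\to R/R_0$ of $\F_2$-vector spaces. The normalizer of $V$ in $\SO(3)$ induces all of $\GL_2(\F_2)$ on $V$. The conjugacy class of $H$ thus depends only on $|L|$ and on the pair $R_0\subseteq R$, and the only constraint is $[R:R_0]\le|L|\le4$. Conjugation by $\zeta$ in the second factor exchanges $j$ and $ij$. Up to this exchange, the pairs $(R_0,R)$ are
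\begin{align*}
\text{index }1:&\quad(1,1),\ (\langle i\rangle,\langle i\rangle),\ (\langle j\rangle,\langle j\rangle),\ (V,V);\\
\text{index }2:&\quad(1,\langle i\rangle),\ (1,\langle j\rangle),\ (\langle i\rangle,V),\ (\langle j\rangle,V);\\
\text{index }4:&\quad(1,V).
\end{align*}
This gives $4\cdot3+4\cdot2+1=21$ groups. By Lemma~\ref{lemma: lifts},
\[
|H|=2|L||R_0|,\qquad n_{4^*}=2\,|R_0\cap\{i\}|,\qquad n_{\bar4}=2\,|R_0\cap\{j,ij\}|,\qquad n_4=|H|/|R|-2.
\]
Every other nontrivial element has type $2$ or $\bar2$, and $H=H_0$ if and only if $R\subseteq\langle i\rangle$. Hence the coarse census is equivalent to three data: the group $R_0$ up to the exchange, the order $|L|$, and whether $R\subseteq\langle i\rangle$. The census determines $|R|$ as well, so it separates all $21$ groups.

It remains to count the triples of data. If $R_0$ is $\langle j\rangle$ or $V$, then $R\not\subseteq\langle i\rangle$, and $|L|$ takes three values. If $R_0$ is $1$ or $\langle i\rangle$, then $R\subseteq\langle i\rangle$ occurs with all three values of $|L|$, and $R\not\subseteq\langle i\rangle$ occurs exactly with $|L|=2,4$. The total is $2\cdot3+2\cdot5=16$.
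\end{proof}

If $\bar H$ is not elementary abelian, then it contains an element of order $4$; that is, it meets $X_1\cup X_2\cup X_3$.

\begin{lemma}\label{lemma: large}
There are $10$ groups $\bar H\subseteq\bar S$ that contain $Z$ and an element of order $4$. Their preimages $H$ have distinct coarse censuses.
\end{lemma}

\begin{proof}
The cosets $X_0,\dots,X_3$ are the points of $\bar S/Z\simeq\F_2^3$ outside a hyperplane. A subspace not contained in this hyperplane is spanned by the set $\mathcal X$ of these points that it contains, and the sets that occur are exactly those of size $1$, $2$ or $4$. Only $\mathcal X=\{X_0\}$ gives no element of order $4$, which leaves $3+6+1=10$ groups. By Lemma~\ref{lemma: lifts}, we have $n_{\bar8}=8$ or $0$ according as $X_1\in\mathcal X$ or not. Likewise $n_8=8$ or $0$ detects $X_2$, and $n_{4^*}=6$ or $2$ detects $X_3$. The order $|H|=16|\mathcal X|$ then decides whether $X_0\in\mathcal X$.
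\end{proof}

\begin{lemma}\label{lemma: small}
Every standard $H$ such that $\bar H$ has an element of order $4$ but does not contain $Z$ is conjugate to one of $6$ subgroups of $S$. These have $6$ censuses and $5$ coarse censuses.
\end{lemma}

\begin{proof}
Let $g\in\bar H$ have order $4$. Then $\bar H\cap Z=\langle g^2\rangle$, so by taking squares we see that $\bar H$ meets just one of $X_1,X_2,X_3$. If $g$ were in $X_3$, then $\bar H\cap\bar\Delta$, being normal in $\bar S$, would contain both $g^2=(i,i)$ and the commutator $(i,1)$ of $g$ with $(j,1)$. These generate $Z$, a contradiction. After conjugating by $D\times D$ we may therefore take $g=(\zeta,f)$ or $g=(f,\zeta)$.

The group $\bar H$ is generated by its elements outside $V\times V$. These are $g^{\pm1}$, and possibly one coset of $\langle g^2\rangle$ in $X_0$. So $\bar H$ is $\langle g\rangle$ or $\langle g,a\rangle$, where $a=(f,f)$ or $a=(fi,fi)$. Either choice of $a$ inverts $g$, and adds to $\langle g\rangle$ the elements $a,g^2a\in X_0$ and $ga,g^3a\in V\times V$. Lemma~\ref{lemma: lifts} gives the censuses:
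\begin{equation}\label{equation: six}
\renewcommand{\arraystretch}{1.15}
\begin{array}{ccc|ccccccc}
g&a&ga&n_2&n_4&n_{4^*}&n_8&n_{\bar2}&n_{\bar4}&n_{\bar8}\\\hline
(\zeta,f)&\text{none}&&1&2&0&0&0&0&4\\
(\zeta,f)&(f,f)&(ij,1)&1&6&0&0&4&0&4\\
(\zeta,f)&(fi,fi)&(j,i)&5&2&0&0&4&0&4\\
(f,\zeta)&\text{none}&&1&0&2&4&0&0&0\\
(f,\zeta)&(f,f)&(1,ij)&1&0&2&4&4&4&0\\
(f,\zeta)&(fi,fi)&(i,j)&1&0&2&4&8&0&0
\end{array}
\end{equation}
They are distinct, and only the second and third rows have the same coarse census.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: Fermat}]
Every subgroup of $\Gamma_1$ is conjugate to a member of one of five families: the groups of Lemma~\ref{lemma: three}; the groups $1$ and $\langle c\rangle$; and the groups of Lemmas~\ref{lemma: elementary}, \ref{lemma: large} and \ref{lemma: small}. The coarse census determines the family. Indeed, only the first has $3\mid|H|$, and only the second has $H_0=1$. For the other three put $m\coloneqq n_8+n_{\bar8}$. In the third family $m=0$ and $n_{4^*}\le2$. In the fourth, either $m\ge8$, or $m=0$ and $n_{4^*}=6$. In the fifth, $m=4$.

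The listed groups thus have $15+2+21+10+6=54$ censuses, so no two are conjugate. They have $15+2+16+10+5=48$ coarse censuses.
\end{proof}

\subsection{Sato--Tate groups of Klein twists}\label{section: Klein}

We recall the maximal subgroups of $G_7\simeq\PSL_2(\F_7)$ and $\Gamma_7\simeq\PGL_2(\F_7)$ from \cite[p.~3]{ATLAS}. Those of $G_7$ are isomorphic to $\sym4$ or $\cyc7\rtimes\cyc3$. Those of $\Gamma_7$ other than $G_7$ are isomorphic to $\cyc7\rtimes\cyc6$, $\dih6$ or $\dih8$, and they meet $G_7$ in $\cyc7\rtimes\cyc3$, $\sym3$ or $\dih4$, respectively.

\begin{proposition}\label{proposition: Klein}
The subgroups of $\Gamma_7$ of order divisible by $7$ fall into $6$ conjugacy classes, of distinct orders. The other subgroups fall into $17$ conjugacy classes, with $17$ censuses and $16$ coarse censuses, and each of them is conjugate to a subgroup of $\Gamma_1$.
\end{proposition}

\begin{proof}
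A subgroup of order divisible by $7$ is $G_7$ or $\Gamma_7$, or lies between a Sylow $7$-subgroup and its normalizer $\cyc7\rtimes\cyc6$. This gives one class of each of the orders $7,14,21,42,168,336$.

Suppose that $7\nmid|H|$. By Lemma~\ref{lemma: rigidity}, the class of $H$ depends only on the abstract pair $(H,H_0)$. If $H=H_0$, the possibilities are the nine isomorphism types of subgroups of $\sym4$:
\[
1,\quad\cyc2,\quad\cyc3,\quad\cyc4,\quad\dih2,\quad\sym3,\quad\dih4,\quad\alt4,\quad\sym4.
\]
If $H\ne H_0$, the subgroups of $\dih6=\sym3\times\cyc2$ give the five pairs
\[
(\cyc2,1),\quad(\dih2,\cyc2),\quad(\cyc6,\cyc3),\quad(\sym3,\cyc3),\quad(\dih6,\sym3).
\]
The subgroups of $\cyc7\rtimes\cyc6$ add nothing, and those of $\dih8$ add $(\cyc8,\cyc4)$, $(\dih4,\cyc4)$ and $(\dih8,\dih4)$.

Among these $17$ cases, the orders $|H|$ and $|H_0|$ leave three ambiguities. The number $n_{\bar6}$ separates $(\cyc6,\cyc3)$ from $(\sym3,\cyc3)$, and $n_{\bar8}$ separates $(\cyc8,\cyc4)$ from $(\dih4,\cyc4)$. The groups $\cyc4$ and $\dih2$ with $H=H_0$ have $(n_2,n_4)=(1,2)$ and $(3,0)$, so their censuses differ while their coarse censuses agree.

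For the last assertion, Lemma~\ref{lemma: rigidity} shows that it suffices to find the pairs $(\sym4,\sym4)$, $(\dih6,\sym3)$ and $(\dih8,\dih4)$ inside $\Gamma_1$, with no elements of type $4^*$ or $8$. The real matrices in $G_1$ form the rotation group of the cube and give the first, and $\Sigma$ gives the second. For the third, take the third row of \eqref{equation: six}. This group has a cyclic subgroup of order $8$ whose complement consists of involutions, so it is $\dih8$. Its linear part is not cyclic, so it is one of the two subgroups $\dih4$, and an automorphism of $\dih8$ exchanges these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
By Theorem~\ref{theorem: twists} we must count the groups $\ST(H)$ for $H\subseteq\Gamma_d$, and their measures. Conjugate subgroups give the same Sato--Tate group. By Proposition~\ref{proposition: census}, subgroups with different censuses give different joint measures, and hence different Sato--Tate groups; the independent measures are counted by the coarse censuses. Part (i) is therefore Proposition~\ref{proposition: Fermat}. Proposition~\ref{proposition: Klein} gives part (ii), as $17+6=23$ and $16+6=22$. It also shows that the Klein quartic adds to the Fermat list only the six classes of order divisible by $7$. Their orders are distinct and do not divide $|\Gamma_1|=192$, so each brings a new coarse census. This gives $54+6=60$ and $48+6=54$, which is part (iii).
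\end{proof}

\begin{remark}
All the conjugations above lift to $N$. The counts are therefore the same if Sato--Tate groups are taken up to conjugacy in $\USp(6)$.
\end{remark}

\section{Tables}\label{section: tables}

Table~\ref{table: dictionary} is not used in the proof. For each of the $60$ groups it gives the number of the corresponding row of \cite[Table~6]{FLS18}. The six pairs with equal coarse census are rows $6$ and $8$, $16$ and $19$, $18$ and $22$, $20$ and $24$, $35$ and $37$ (from Lemma~\ref{lemma: elementary}), and rows $31$ and $33$ (from Lemma~\ref{lemma: small}). They are the six pairs marked there as sharing an independent coefficient measure.

\begin{table}[htb]
\centering\small
\caption{The $60$ groups, with their row numbers in \cite[Table~6]{FLS18}.}\label{table: dictionary}
\begin{tabular}{lll}
\toprule
Family&Parameters&Rows\\\midrule
Lemma~\ref{lemma: three}, for $|B|=1,4,16$&$P=\langle w\rangle$&4, 25, 52\\
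&$P=\sym3$&10, 41, 56\\
&$P=\langle w,c\rangle$&12, 43, 57\\
&$P=\langle w,sc\rangle$&11, 42, 55\\
&$P=\Sigma$&26, 53, 59\\\midrule
$H_0=1$&$H=1,\ \langle c\rangle$&1, 3\\\midrule
Lemma~\ref{lemma: elementary}, for $|L|=1,2,4$&$(R_0,R)=(1,1)$&2, 6, 22\\
&$(R_0,R)=(\langle i\rangle,\langle i\rangle)$&7, 17, 38\\
&$(R_0,R)=(\langle j\rangle,\langle j\rangle)$&5, 16, 37\\
&$(R_0,R)=(V,V)$&23, 39, 50\\
&$(R_0,R)=(1,\langle i\rangle)$&--, 8, 18\\
&$(R_0,R)=(1,\langle j\rangle)$&--, 9, 20\\
&$(R_0,R)=(\langle i\rangle,V)$&--, 21, 36\\
&$(R_0,R)=(\langle j\rangle,V)$&--, 19, 35\\
&$(R_0,R)=(1,V)$&--, --, 24\\\midrule
Lemma~\ref{lemma: large}, by the indices in $\mathcal X$&$1,\ 2,\ 3$&29, 30, 28\\
&$01,\ 02,\ 03,\ 12,\ 13,\ 23$&48, 49, 47, 44, 45, 46\\
&$0123$&54\\\midrule
Lemma~\ref{lemma: small}&in the order of \eqref{equation: six}&14, 33, 31, 15, 34, 32\\\midrule
Proposition~\ref{proposition: Klein}&$|H|=7,14,21,42,168,336$&13, 27, 40, 51, 58, 60\\
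\bottomrule
\end{tabular}
\end{table}

\end{document}
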